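\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Circuits}{\mathcal C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\pagestyle{plain}

\title{Sharp and near-linear bounds on the circuit diameter of dual transportation and dual network flow polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Borgwardt, Finhold and Hemmecke bounded the circuit diameter of dual transportation polyhedra on $M{\times}N$ bipartite graphs by $M+N-2$. We show that the exact worst case is $M+N-3$ for all $M,N\geq2$. We then drop the assumption that the graph is bipartite. For dual network flow polyhedra on arbitrary directed graphs with $n$ nodes, the best known upper bound was $n(n-1)/2$. We prove the near-linear bound $\sum_{j=1}^n\lfloor\log_2 j\rfloor\leq n\log_2 n$, and we raise the lower bound from $\frac43n-4$ to $\lfloor\frac32n\rfloor-2$.
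\end{abstract}

\section{Introduction}

The circuits of a constraint matrix are the directions that an edge of the polyhedron can take as the right-hand side varies. Like their integer counterparts, the Graver bases \cite{Graver}, they certify optimality, since every non-optimal feasible point of a linear program can be improved along a circuit. This leads to augmentation algorithms that generalize the Simplex method and may pass through the interior of the polyhedron \cite{DHL}.

To measure the best possible performance of such algorithms, Borgwardt, Finhold and Hemmecke \cite{BFH15} introduced the \emph{circuit diameter}: the number of maximal steps along circuits needed, in the worst case, to get from one vertex to another. It never exceeds the combinatorial diameter. The latter can violate the Hirsch bound \cite{KW,Santos}, and they proposed that the former cannot.

\begin{conjecture}[\cite{BFH15}]\label{conj}
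A polyhedron of dimension $d$ with $f$ facets has circuit diameter at most $f-d$.
\end{conjecture}

The conjecture is open. For systems in standard form with $m$ equations, Dadush, Koh, Natura and V\'egh \cite{DKNV} proved a bound of $O(m^2\log(m+\kappa))$, where $\kappa$ is the circuit imbalance. Dadush, Kober and Koh \cite{DKK} obtained a strongly polynomial bound for systems with two variables per inequality, and Natura \cite{Natura} recently proved $O(m^2\log m)$ in general.

More is known for polyhedra defined by a graph $G=(V,E)$. The combinatorial diameter of a dual transportation polyhedron on a complete $M{\times}N$ bipartite graph can be as large as $(M-1)(N-1)$ \cite{Balinski}. In contrast, the main theorem of \cite{BFH15} bounds the circuit diameter by $|V|-2$ for every bipartite graph. The sequel \cite{BFH16} reports examples of circuit diameter $|V|-3$ and turns to dual network flow polyhedra, where $G$ is an arbitrary directed graph. For these it gives the upper bound $|V|(|V|-1)/2$ and the lower bound $\frac43|V|-4$. To our knowledge, these have remained the best bounds in terms of $|V|$. The general results above apply with $m=|E|-|V|+1$, so they improve on the quadratic bound only when $|E|=(1+o(1))|V|$.

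In this paper we improve both upper bounds and the general lower bound. For dual transportation polyhedra we prove the bound $|V|-3$, which is optimal for all $M,N\geq2$ (Theorem~\ref{thm:bip}). Our main result is that \emph{every} dual network flow polyhedron has circuit diameter at most $|V|\log_2|V|$ (Theorem~\ref{thm:general}). So the bound of \cite{BFH15} extends to all directed graphs at the cost of a logarithmic factor, where \cite{BFH16} lost a linear one. Finally, we give examples of circuit diameter at least $\lfloor\frac32|V|\rfloor-2$ (Theorem~\ref{thm:lower}). None of the upper bounds assumes non-degeneracy.

The proof of Theorem~\ref{thm:bip} refines the method of \cite{BFH15}, which grows a connected set of correctly placed nodes by one node per step. Contraction and the decomposition at cut nodes are taken from \cite{BFH16}, and our lower bound generalizes the pattern of the four-node example given there. The new idea behind Theorem~\ref{thm:general} is to construct the end of the walk first. Going backwards from the target, we find in at most $|V|-1$ steps a point that can be reached by solving independent problems of at most half the size.

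\section{Circuit distance and circuit diameter}

Let $G=(V,E)$ be a connected directed graph without loops; parallel arcs are allowed. The words \emph{connected}, \emph{component}, \emph{path} and \emph{neighbor} refer to the underlying undirected graph, and a node set is connected if it induces a connected subgraph. For $c\in\R^E$ and a fixed node $0$, the \emph{dual network flow polyhedron} is
\[
P_{G,c}=\{\,u\in\R^V: u_b-u_a\leq c_{ab}\text{ for all }ab\in E,\ u_0=0\,\}.
\]
It is a \emph{dual transportation polyhedron} if $V$ is partitioned into sets $V_1,V_2$ and all arcs point from $V_1$ to $V_2$. The equation $u_0=0$ is only a normalization. We identify vectors that differ by a constant, and normalize as convenient.

The \emph{slack} of an arc $ab$ at $u$ is $c_{ab}-u_b+u_a$, and the arc is \emph{tight} if its slack is zero. Call $S\subseteq V$ a \emph{shore} if $S$ and $V\setminus S$ are nonempty and connected. We use two standard facts \cite[Section 2]{BFH16}. A feasible point is a vertex if and only if its tight arcs form a connected spanning subgraph. The circuits are the vectors $\pm\one_S$, where $\one_S$ is the indicator vector of a shore $S$.

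\begin{definition}[\cite{BFH15}]
A \emph{circuit walk of length $k$} is a sequence $z^0,\ldots,z^k$ of points of $P_{G,c}$ with $z^i=z^{i-1}+\alpha_ig^i$, where $g^i$ is a circuit, $\alpha_i>0$, and $z^{i-1}+\alpha g^i$ is infeasible for all $\alpha>\alpha_i$. The \emph{circuit distance} $\dist_\Circuits(y,w)$ is the least length of a circuit walk from $y$ to $w$. The \emph{circuit diameter} $\diam_\Circuits(P_{G,c})$ is its maximum over all ordered pairs of vertices.
\end{definition}

We also use $\dist_\Circuits(y,w)$ when $y$ is merely feasible. To \emph{raise} or \emph{lower} a set $S$ by $\delta$ means to add or subtract $\delta\one_S$. The following observations are used throughout.

\begin{description}
\item[(O1) Translation.] We may translate the target vertex to $\zero$. Then $c\geq\zero$, and the arcs of cost zero form a connected spanning subgraph. Every feasible $z$ has $z_a\geq z_b$ on each arc $ab$ of cost zero. Conversely, $z_a\geq z_b$ implies the inequality of any arc $ab$.

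\item[(O2) Steps.] Suppose that raising or lowering a shore $S$ by $\delta>0$ takes a feasible point to a feasible point at which some arc between $S$ and $V\setminus S$ is tight. Then the step is maximal. Shores arise as follows. If $S_0\neq\emptyset$ is connected and $K$ is a component of $G-S_0$, then $S=V\setminus K$ is a shore, and every arc between $S$ and $K$ has an end in $S_0$.

\item[(O3) Contraction.] Let $y$ be feasible and let $Z\subseteq V$ be connected. The feasible points $u$ for which $u-y$ is constant on $Z$ form a translate of a dual network flow polyhedron on the contracted graph $G/Z$. Each shore of $G/Z$ expands to a shore of $G$ that does not split $Z$. Hence circuit walks in this smaller polyhedron are circuit walks in $P_{G,c}$.
\end{description}

Our lower bounds rest on a simple genericity argument.

\begin{lemma}\label{lem:span}
Let $z^0,\ldots,z^k=\zero$ be a circuit walk. The numbers $z^i_b-z^i_a$, for all $i$ and all $a,b\in V$, span a $\Q$-vector space of dimension at most $k$. This space contains the cost of every arc that is tight at some $z^i$.
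\end{lemma}

\begin{proof}
Since $z^i=-\sum_{j>i}\alpha_jg^j$, all these numbers are integer combinations of $\alpha_1,\ldots,\alpha_k$. If $ab$ is tight at $z^i$, then $c_{ab}=z^i_b-z^i_a$. \qed
\end{proof}

Examples with circuit diameter $|V|-3$ are mentioned in \cite{BFH16}. For completeness, we give one for every pair $M,N\geq2$.

\begin{example}\label{ex:bip}
Take the complete bipartite graph with $|V_1|=M$ and $|V_2|=N$. Choose distinct nodes $p,q\in V_1$ and $p',q'\in V_2$. Put $y_p=y_{p'}=1$ and $y_q=y_{q'}=0$, and give the other $M+N-4$ nodes values in $(0,1)$ that together with $1$ are linearly independent over $\Q$. Let $c_{ab}=\max\{0,y_b-y_a\}$.

Both $\zero$ and $y$ are feasible. All arcs leaving $p$ or entering $q'$ are tight at $\zero$, and all arcs leaving $q$ or entering $p'$ are tight at $y$. So both points are vertices, and Lemma~\ref{lem:span} gives $\dist_\Circuits(y,\zero)\geq M+N-3$. \qed
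\end{example}

\section{Dual transportation polyhedra}

In this section all arcs point from $V_1$ to $V_2$. We call the nodes of $V_1$ \emph{sources} and those of $V_2$ \emph{sinks}.

The walk of \cite{BFH15} starts from one arc that is tight at both end vertices and grows a connected set $C$ around it. To save another step, we keep a second arc intact while $C$ grows. Its two ends form the set $Q$ in the next lemma.

\begin{lemma}\label{lem:grow}
Suppose that $G$ has no cut node, that $\zero$ is a vertex of $P_{G,c}$, and that $y\in P_{G,c}$. Let $C,Q\subseteq V$ be disjoint, nonempty and connected. If $y$ is constant on $C$, and $y$ equals $\min_ay_a$ on all of $Q$, then
\[
\dist_\Circuits(y,\zero)\leq|V|-|C|-|Q|+1 .
\]
\end{lemma}

\begin{proof}
We enlarge $C$ in rounds. The current point $z$, initially $y$, will always be constant on $C$ and on $Q$. We normalize it to be $0$ on $Q$ and write $\gamma$ for its value on $C$. Nodes outside $C\cup Q$ are called \emph{free}. Let $F$ be the set of free sinks with a neighbor in $C$, and let $A$ be the component of $G-(C\cup F)$ that contains $Q$. Every arc leaving $C$ ends in $F\cup Q$, and every neighbor of $A$ outside $A$ lies in $C\cup F$. We maintain two invariants.
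\begin{description}
\item[(I1)] $\gamma\geq0$, and $z_a\geq0$ for all $a\in A$.
\item[(I2)] If $ab\in E$ with $a\in A$, $b\in F$ and $z_b<0$, then $z_a+c_{ab}\geq\gamma$.
\end{description}
Both hold initially, because then $z\geq\zero$.

In each round we choose an arc of cost zero with exactly one end in $C$, and call its other end $v$. We move a shore by $\delta=|z_v-\gamma|$ so that this arc becomes tight; if $\delta=0$, no step is taken. If $v$ is free, we then add it to $C$. If $v\in Q$, we add all of $Q$ to $C$, put $Q=A=\emptyset$, and drop the invariants. After $|V|-|C|-|Q|+1$ rounds, counted with the initial sets, $z$ is constant and we have reached the target. By (O2), it remains to specify the shore and to check feasibility and the invariants. Below, $z$ and $\gamma$ denote the values before the step.

\medskip\noindent\emph{Case 1: $v$ is a free source.} Then $z_v\geq\gamma$. Let $S_0$ consist of $v$ and all free sinks $b$ adjacent to $v$ with $z_b>\gamma$. Let $K$ be the component of $G-S_0$ containing $C$, and lower $S=V\setminus K$ by $\delta$. An arc from $S$ to $K$ starts in $S_0$, hence at $v$. It ends in $C$, in $Q$, or at a free sink outside $S_0$, so its head has value at most $\gamma$. The new value of $v$ is $\gamma$, so the step is feasible by (O1).

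Suppose $Q\neq\emptyset$, and let $F'$ and $A'$ be the new sets $F$ and $A$. Then $A'\subseteq A$. Since $A'$ is connected and disjoint from $S_0\subseteq\{v\}\cup F'$, it lies in $K$ or in $S\setminus S_0$. Consider an arc $ab$ with $a\in A'$ and $b\in F'$. As $b$ is a free neighbor of $a\in A$, we have $b\in A\cup F$.

If $A'\subseteq K$, then $\gamma$ and the values on $A'$ do not change, so (I1) persists. If $b\in K$, its value does not change either. In that case $z_b<0$ forces $b\in F$ by (I1), and (I2) is inherited. If $b\notin K$, then $b\in S_0$, and $z_a+c_{ab}\geq z_b>\gamma$.

If $A'\subseteq S\setminus S_0$, then after normalization the step raises $K$ and fixes $S$, so (I1) persists. Nodes of $S\setminus S_0$ have no neighbor in $K$. Hence $b\in S$, and $b$ keeps its value. If $b\in S_0$, then $z_b>\gamma\geq0$. Otherwise $b$ has no neighbor in $C$, so $b\in A$ and $z_b\geq0$. Thus (I2) holds vacuously.

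\medskip\noindent\emph{Case 2: $v$ is a free sink, $v$ has a neighbor in $A$, and $z_v\geq0$.} Then $v\in F$ and $z_v\leq\gamma$. Let $S_0=C\cup\{\,b\in F:z_b>z_v\,\}$, and let $K$ be the component of $G-S_0$ containing $v$. It contains $A$. Lower $S=V\setminus K$ by $\delta$. An arc from $S$ to $K$ starts in $C$ and ends in $Q$ or in $F\setminus S_0$, so its head has value at most $z_v$. The new value on $C$ is $z_v$, so the step is feasible.

Adding the sink $v$ to $C$ removes $v$ from $F$ and leaves $A$ unchanged. The values on $A$ are unchanged and $z_v\geq0$, which gives (I1). Consider an arc $ab$ with $a\in A$ and $b\in F\setminus\{v\}$. If $b\in K$, then (I2) is inherited, as the value on $C$ has not increased. Otherwise $b\in S_0$, and $z_a+c_{ab}\geq z_b>z_v$.

\medskip\noindent\emph{Case 3: $v$ is any other free sink.} Again $v\in F$ and $z_v\leq\gamma$. Let $S_0$ consist of $v$ and all free sources outside $A$ that are adjacent to $v$. Let $K$ be the component of $G-S_0$ containing $C$, and raise $S=V\setminus K$ by $\delta$. An arc from $K$ to $S$ ends at $v$ and starts in $C\cup A$. The new value of $v$ is $\gamma$, so arcs from $C$ are satisfied. If there is an arc from $A$ to $v$, then $z_v<0$ because we are not in Case~2, and the arc is satisfied by (I2).

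Clearly $F\setminus\{v\}\subseteq K$. If $A\neq\emptyset$, then $A$ has a neighbor in $(C\cup F)\setminus\{v\}$, since otherwise $v$ would be a cut node separating $A$ from $C$. So $A\subseteq K$ as well. As in Case~2, the set $A$ stays the same and $F$ loses $v$. No value occurring in the invariants has changed.

\medskip\noindent\emph{Case 4: $v\in Q$.} Lower $V\setminus A$ by $\delta=\gamma$. This set is a shore, by (O2) applied to $S_0=C\cup F$. Every arc from $V\setminus A$ to $A$ leads from $C$ to $Q$. After the step both its ends have value $0$, so the step is feasible. \qed
\end{proof}

It is shown in \cite{BFH15} that any two vertices have a tight arc in common. Considering both extreme values of their difference produces the two arcs that we need.

\begin{lemma}\label{lem:two}
Let $\zero$ and $y$ be vertices of $P_{G,c}$. Then $y$ attains its maximum at both ends of some arc, and its minimum at both ends of some arc.
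\end{lemma}

\begin{proof}
Every sink $b$ is the head of an arc $ab$ of cost zero, and then $y_a\geq y_b$. So the maximum is attained at a source $a$. Some arc $ab'$ is tight at $y$, and $y_{b'}=y_a+c_{ab'}\geq y_a$. Hence $b'$ attains the maximum too. The argument for the minimum is symmetric, with sources and sinks exchanged. \qed
\end{proof}

Together, the two lemmas determine the worst case exactly.

\begin{theorem}\label{thm:bip}
Every dual transportation polyhedron on a connected bipartite graph $G=(V,E)$ satisfies
\[
\diam_\Circuits(P_{G,c})\leq\max\{|V|-3,\,0\}.
\]
For all $M,N\geq2$, the value $M+N-3$ is attained on the complete $M{\times}N$ bipartite graph.
\end{theorem}

\begin{proof}
We use induction on $n=|V|$. For $n\leq2$ there is only one vertex, so let $n\geq3$.

Suppose $G$ has a cut node $v$. Then $G$ is the union of two connected graphs that share only $v$ and have $n',n''\geq2$ nodes, with $n'+n''=n+1$. With the normalization $u_v=0$, the polyhedron is the product of the two corresponding dual transportation polyhedra. By (O3) we may walk in one factor after the other. This takes at most $\max\{n'-3,0\}+\max\{n''-3,0\}\leq n-3$ steps.

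If $G$ has no cut node, consider two distinct vertices, translated to $y$ and $\zero$. As $y$ is not constant, the two arcs of Lemma~\ref{lem:two} have no common end. Let $C$ consist of the ends of the first and $Q$ of the ends of the second. Lemma~\ref{lem:grow} gives $\dist_\Circuits(y,\zero)\leq n-3$.

Sharpness follows from Example~\ref{ex:bip}. \qed
\end{proof}

\section{Dual network flow polyhedra}

Now let $G$ be any connected directed graph, with $n=|V|$ nodes. Making a single prescribed arc tight may take many steps, because longer directed paths can block it. The walk in \cite{BFH16} spends up to $n-1$ steps on each arc of the target. We use divide and conquer instead.

We would like to split the nodes at the median of the starting point $y$. However, the resulting sets need not be shores, and they may have many components. The first lemma provides a substitute.

\begin{lemma}\label{lem:split}
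Let $n\geq2$ and $y\in\R^V$. There are a node $v$ and a partition of $V\setminus\{v\}$ into shores $X_1,\ldots,X_k$ of size at most $n/2$, each of one of the following two types:
\begin{itemize}
\item \emph{upper:} $y_a\geq y_v\geq y_b$ whenever $a\in X_i$ is adjacent to $b\notin X_i$;
\item \emph{lower:} $y_a\leq y_v\leq y_b$ whenever $a\in X_i$ is adjacent to $b\notin X_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a linear order $\prec$ on $V$ along which $y$ is nondecreasing. A \emph{$v$-piece} is a component of the subgraph induced by $\{a:a\succ v\}$ or of the subgraph induced by $\{a:a\prec v\}$. For a $v$-piece $U$, let $K_U$ be the component of $G-U$ containing $v$, and put $\widehat U=V\setminus K_U$. By (O2), $\widehat U$ is a shore, and every arc between $\widehat U$ and $K_U$ has an end in $U$. If the nodes of $U$ are $\succ v$, then the other end is $\preceq v$, so $\widehat U$ is upper. Otherwise $\widehat U$ is lower.

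Let $U\neq U'$ be $v$-pieces. Since $U'$ is connected and avoids $U$, it lies in $\widehat U$ or in $K_U$. If $U'\subseteq\widehat U$, then $K_U$ is connected, contains $v$ and avoids $U'$, so $\widehat{U'}\subseteq\widehat U$. The case $U\subseteq\widehat{U'}$ is symmetric. In the remaining case $U'\subseteq K_U$ and $U\subseteq K_{U'}$. Then $\widehat U$ is connected, avoids $U'$ and meets $K_{U'}$, so it is disjoint from $\widehat{U'}$. Hence the inclusion-maximal sets $\widehat U$ partition $V\setminus\{v\}$.

Choose $v$ so that the largest of these sets, say $X=\widehat U$, is as small as possible. Suppose that $|X|>n/2$. By symmetry, assume that the nodes of $U$ are $\succ v$. Let $v'$ be the $\prec$-smallest node of $X$ with a neighbor outside $X$. Every arc between $X$ and $V\setminus X$ has its end in $X$ at or after $v'$ in the order, and its other end $\preceq v\prec v'$. So each $v'$-piece $U'$ lies in $V\setminus X$ or in $X\setminus\{v'\}$.

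Now form $\widehat{U'}$ with respect to $v'$. In the first case the connected set $X$ contains $v'$ and avoids $U'$, so $\widehat{U'}\subseteq V\setminus X$. In the second case the same is true of the connected set $(V\setminus X)\cup\{v'\}$, so $\widehat{U'}\subseteq X\setminus\{v'\}$. In both cases $|\widehat{U'}|<|X|$, contradicting the choice of $v$. \qed
\end{proof}

We call $X_1,\ldots,X_k$ the \emph{parts}. A node of a part is a \emph{boundary node} if it has a neighbor outside that part. The next lemma is the heart of the argument. It trades the tight arcs of the target that run between parts for tight arcs inside the parts, at a cost of at most one step each.

\begin{lemma}\label{lem:back}
Let $n\geq2$, let $\zero$ be a vertex of $P_{G,c}$, and let $y\in P_{G,c}$. Take $v,X_1,\ldots,X_k$ as in Lemma~\ref{lem:split}, and normalize $y_v=0$. There is a point $x\in P_{G,c}$ with $x_v=0$ and the following properties.
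\begin{enumerate}
\item[(a)] $\dist_\Circuits(x,\zero)\leq n-1$.
\item[(b)] Every vector that vanishes at $v$ and agrees on each part with $x$ or with $y$ is feasible.
\item[(c)] Every node of a part $X_i$ is joined to a boundary node $a\in X_i$ with $x_a=y_a$ by a path, possibly trivial, that lies in $X_i$ and consists of arcs tight at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of all $u\in\R^V$ such that
\begin{itemize}
\item $u_v=0$,
\item $u$ satisfies the inequalities of all arcs with both ends in the same part, and
\item $u_a$ lies in the closed interval between $0$ and $y_a$ for every boundary node $a$.
\end{itemize}
We claim that $\mathcal R\subseteq P_{G,c}$. Let $ab$ be an arc that does not lie inside a part. Each of its ends is $v$ or a boundary node, and $y_ay_b\leq0$ by Lemma~\ref{lem:split}. So for $u\in\mathcal R$ the difference $u_b-u_a$ lies between $0$ and $y_b-y_a$. Both of these numbers are at most $c_{ab}$, which proves the claim.

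The set $\mathcal R$ contains $\zero$ and $y$, and each of its defining conditions involves at most one part. Hence (b) holds for every $x\in\mathcal R$.

\medskip\noindent\emph{Setup.} Let $T$ be a spanning tree of arcs of cost zero, rooted at $v$. Let $K_1,\ldots,K_m$ be the components of the forests induced by $T$ on the parts, so that $m\leq n-1$. Let $r_j$ be the node of $K_j$ closest to the root, and let $p_j$ be its parent in $T$. Then $p_j$ lies outside the part containing $K_j$, so $r_j$ is a boundary node. Number the components by nonincreasing depth of $r_j$. Then either $p_j=v$, or $p_j\in K_\ell$ for some $\ell>j$.

We construct points $x^0=\zero,x^1,\ldots,x^m$ in $\mathcal R$. Along with $x^j$, we maintain a partition of $V\setminus\{v\}$ into \emph{blocks} $B_{j+1},\ldots,B_m$ and a set $D$ of \emph{settled} nodes, such that:
\begin{enumerate}
\item[(i)] Each block $B_\ell$ contains $K_\ell$, lies in one part, and is connected by arcs tight at $x^j$. Moreover, $x^j$ vanishes on $K_\ell$.
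\item[(ii)] Each settled node of a part $X$ is joined to a boundary node $a$ with $x^j_a=y_a$ by a path that lies in $D\cap X$ and consists of arcs tight at $x^j$.
\end{enumerate}
For $j=0$ we take $B_\ell=K_\ell$ and $D=\emptyset$.

\medskip\noindent\emph{From $x^{j-1}$ to $x^j$.} Let $B=B_j$, and let $X$ be the part containing it. We describe the case that $X$ is upper. For a lower part, one lowers $B$ instead of raising it, and all inequalities and arc directions below are reversed.

Put $x^j=x^{j-1}+\delta\one_B$, with $\delta\geq0$ maximal subject to $x^j\in\mathcal R$. The maximum exists because $B$ contains the boundary node $r_j$. By maximality, either $x^j_a=y_a$ for some boundary node $a\in B$, or some arc from $X\setminus B$ to $B$ is tight at $x^j$. In the first case we add $B$ to $D$. Otherwise we pick such an arc and add $B$ to the set containing its tail, which is $D$ or a block $B_\ell$ with $\ell>j$. Only $B$ has moved, and it has moved as a whole, so (i) and (ii) continue to hold.

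\medskip\noindent\emph{The reverse move is a circuit step.} Suppose $\delta>0$. We first show that $B$ is a shore. It is connected by (i). The set $V\setminus X$ is connected because $X$ is a shore. Before the move, every node of $X\setminus B$ is settled or lies in another block $B_\ell$, which contains the boundary node $r_\ell$. By (i) and (ii), each such node is joined within $X\setminus B$ to a boundary node, and hence to $V\setminus X$. So $V\setminus B$ is connected.

By (i) and the numbering, $x^{j-1}$ vanishes at both $r_j$ and $p_j$. Hence the arc of $T$ joining them is tight at $x^{j-1}$. It runs between $B$ and $V\setminus B$. By (O2), the move from $x^j$ to $x^{j-1}$ is a maximal step along a circuit.

\medskip
Put $x=x^m$. After deleting repeated points, $x^m,\ldots,x^0$ is a circuit walk, which proves (a). At the end all nodes other than $v$ are settled, so (ii) gives (c). \qed
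\end{proof}

It remains to walk from $y$ to $x$, and this can be done one part at a time. Define
\[
\varphi(n)=\sum_{j=1}^n\lfloor\log_2j\rfloor\ \leq\ n\log_2n,\qquad\varphi(0)=0 .
\]

\begin{theorem}\label{thm:general}
Let $G$ be a connected directed graph with $n$ nodes. For every point $y\in P_{G,c}$ and every vertex $w$ of $P_{G,c}$, we have $\dist_\Circuits(y,w)\leq\varphi(n)$. In particular,
\[
\diam_\Circuits(P_{G,c})\leq n\log_2n .
\]
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\geq2$, translate $w$ to $\zero$, and take $v,X_1,\ldots,X_k$ and $x$ from Lemma~\ref{lem:back}. For $i=0,\ldots,k$, let $z^i$ agree with $x$ on $X_1\cup\dots\cup X_i$ and with $y$ elsewhere. These points are feasible by (b), and $z^0=y$, $z^k=x$.

Fix $i\geq1$. Let $Z$ consist of $V\setminus X_i$ and all boundary nodes $a\in X_i$ with $x_a=y_a$. The set $Z$ is connected, and $z^{i-1}$ and $z^i$ agree on it. So both points lie in the polyhedron on $G/Z$ described in (O3). By (c), the arcs tight at $z^i$ connect $G/Z$, so $z^i$ is a vertex of that polyhedron. Also by (c), $Z$ contains at least one node of $X_i$, so $G/Z$ has at most $|X_i|<n$ nodes. By induction there is a circuit walk from $z^{i-1}$ to $z^i$ of length at most $\varphi(|X_i|)$. Appending the walk from (a), we obtain
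\[
\dist_\Circuits(y,\zero)\leq n-1+\sum_{i=1}^k\varphi(|X_i|).
\]

The sizes $|X_i|$ are at most $\lfloor n/2\rfloor$ and add up to $n-1$. The increments of $\varphi$ are nondecreasing, so moving a unit from one size to another that is at least as large does not decrease the sum. Hence the sum is at most $\varphi(\lfloor n/2\rfloor)+\varphi(\lfloor(n-1)/2\rfloor)$. Finally, $\lfloor\log_2j\rfloor=1+\lfloor\log_2\lfloor j/2\rfloor\rfloor$ for $j\geq2$. Summing separately over even and odd $j$ gives
\[
\varphi(n)=n-1+\varphi(\lfloor n/2\rfloor)+\varphi(\lfloor(n-1)/2\rfloor),
\]
which completes the induction. \qed
\end{proof}

Since $P_{G,c}$ has dimension at most $n-1$, Conjecture~\ref{conj} holds for every dual network flow polyhedron with at least $n-1+\varphi(n)$ facets.

We close with the lower bound. In the following instance, no arc of the target can become tight until about $n/2$ other arcs have been hit.

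\begin{theorem}\label{thm:lower}
For every $n\geq4$ there is a dual network flow polyhedron on $n$ nodes with circuit diameter at least $\lfloor3n/2\rfloor-2$.
\end{theorem}

\begin{proof}
Let $k=\lfloor n/2\rfloor-1$ and $V=\{s,t\}\cup U\cup L$, with $|U|=k$ and $|L|=n-2-k\geq k$. Choose $y$ with $0=y_t<y_\ell<y_u<y_s$ for all $\ell\in L$ and $u\in U$, such that the $n-1$ numbers $y_v$, $v\neq t$, are linearly independent over $\Q$. Choose $\varepsilon>0$ so small that every nonzero integer combination of these numbers, with coefficients at most $4^n$ in absolute value, exceeds $(4^n+2)\varepsilon$ in absolute value. The graph has the following arcs, for all $u\in U$, $\ell\in L$ and $v\neq t$:
\begin{itemize}
\item \emph{target arcs} $s\ell$, $ut$ and $st$, of cost $0$;
\item \emph{short arcs} $su$, $u\ell$ and $\ell t$, with costs in $(0,\varepsilon)$ that together with the numbers $y_v$ are linearly independent over $\Q$;
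\item \emph{return arcs} $tv$, of cost $y_v$.
\end{itemize}
Both $\zero$ and $y$ are feasible. The arcs tight at $\zero$ are the target arcs, and those tight at $y$ are the return arcs. Each of these sets is a spanning tree, so both points are vertices.

Suppose there is a circuit walk $y=z^0,z^1,\ldots$ to $\zero$ of length less than $n-1+k=\lfloor3n/2\rfloor-2$. Let $z^i$ be its first point at which some target arc $e$ is tight, so that $1\leq i<2n$. For each $j\leq i$, choose an arc $e_j$ whose slack drops from $\alpha_j$ to $0$ in step $j$, with $e_i=e$. Let $H$ be the set of arcs among $e_1,\ldots,e_i$ that are not return arcs. It consists of $e$ and of short arcs.

The slack at $y$ is $0$ for a return arc, and it is $\sigma_{pq}=y_p-y_q+c_{pq}$ for $pq\in H$. Step $j$ changes each slack, and each difference of two coordinates, by $0$ or $\pm\alpha_j$. By induction, $\alpha_j$ is therefore an integer combination of the numbers $\sigma_{pq}$, $pq\in H$, whose coefficients have absolute sum at most $2^{j-1}$. So for all $a,b\in V$ there are integers $m_{pq}$ with
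\begin{equation}\label{eq:comb}
z^i_b-z^i_a=y_b-y_a+\sum_{pq\in H}m_{pq}\sigma_{pq},\qquad\sum_{pq\in H}|m_{pq}|<4^n .
\end{equation}

Let $a$ be the tail of $e$. Define a set $W$, not containing $a$, by
\[
W=U\cup\{\ell\}\ \text{ if }e=s\ell,\qquad W=L\cup\{t\}\ \text{ if }e=ut,\qquad W=U\cup\{t\}\ \text{ if }e=st .
\]
Then $|W|\geq k+1$. Every $b\in W$ lies on a directed path of at most three short arcs from the tail of $e$ to its head. The two ends of $e$ have the same value at $z^i$, so feasibility gives $|z^i_b-z^i_a|\leq2\varepsilon$. By \eqref{eq:comb}, the number
\[
y_b-y_a+\sum_{pq\in H}m_{pq}(y_p-y_q)
\]
has absolute value at most $(4^n+2)\varepsilon$. By the choice of $\varepsilon$, it is zero.

The numbers $y_b-y_a$, $b\in W$, are linearly independent over $\Q$, and we have just expressed them through the $|H|$ numbers $y_p-y_q$. Hence $|H|\geq k+1$, and at least $k$ short arcs are tight somewhere on the walk. The space in Lemma~\ref{lem:span} contains their costs and all the numbers $y_v$. So the walk has length at least $n-1+k$, a contradiction. \qed
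\end{proof}

Deleting redundant inequalities can only remove circuits, so Example~\ref{ex:bip} and Theorem~\ref{thm:lower} remain valid for irredundant descriptions. For $n=4$ the bounds of Theorems~\ref{thm:general} and~\ref{thm:lower} both equal $4$. In general they differ by a factor of order $\log n$, and we do not know whether the circuit diameter of dual network flow polyhedra is $O(n)$.

\end{document}
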